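\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Cu}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Gl}{G(\lambda)}
\newcommand{\Zl}{\Z[\lambda^{\pm1}]}
\newcommand{\aid}{\mathfrak a}
\newcommand{\bid}{\mathfrak b}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pid}{\mathfrak p}
\newcommand{\qid}{\mathfrak q}

\title{Finitely generated limits of abelian-by-cyclic groups}
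\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guyot listed the two-generated limits, in the space of marked groups, of the groups $\Zl\rtimes\Z$ with $\lambda\in\C^\times$. We remove the bound on the number of generators. We find all limits of one such group when $\lambda$ is algebraic, and show that the limits of $\Z\wr\Z$ cannot be recursively enumerated. When $\lambda$ varies, we find all limits in positive characteristic and all limits of subgroups in characteristic zero. We also classify the two-generated limits of arbitrary abelian-by-(infinite cyclic) groups, and exhibit a five-generated group which is a limit of such groups if and only if there are infinitely many Wieferich primes.
\end{abstract}

\maketitle

\section{Introduction}

Every non-zero element $\lambda$ of a field gives rise to a two-generated metabelian group
$$\Gl=\Zl\rtimes\Z,$$
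where $\Zl$ is the subring generated by $\lambda^{\pm1}$ and the generator $a$ of $\Z$ multiplies by $\lambda$. The soluble Baumslag--Solitar groups and the wreath products $\Z\wr\Z$ and $(\Z/p\Z)\wr\Z$ arise in this way. As in \cite{Guy}, we write $\Cu$ for the class of all groups $\Gl$, and $\Cu_p$ for the subclass where the field has characteristic $p\ge0$. We write $\E$ for the much larger class of all finitely generated abelian-by-(infinite cyclic) groups.

A finitely generated group is a \emph{limit} of a class $\mathcal X$ if, once marked by a generating $n$-tuple, it lies in the closure of the markings of members of $\mathcal X$ in the space $\mathcal M_n$ of marked groups. Guyot determined the two-generated limits of $\Gl$ for $\lambda\in\C^\times$, and those of $\Cu_0$ \cite[Theorems A and B]{Guy}. For two-generated limits of $\Cu_p$ with $p>0$ and of $\E$, he obtained necessary conditions and a partial converse \cite[Subsection 3.4]{Guy}. In this paper we allow any number of generators, any characteristic, and rings with zero divisors.

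The closest work in higher rank concerns universal theories, and hence limits of \emph{subgroups} of a given group. Chapuis \cite{Cha97} described the finitely generated groups universally equivalent to $\Z\wr\Z$, and Romanovskii \cite{Rom22} did the same for $BS(1,n)$, $|n|>1$. Romanovskii \cite{Rom20} also reduced the universal theory of generalized rigid metabelian groups to that of pairs formed by a domain and a group of units, and we use the same pairs. The relation ``is a limit of'' was studied in general by Bartholdi and Erschler \cite{BE15}.

Our statements need a few definitions. We call a group $G$ \emph{affine} if it is finitely generated, non-abelian, and embeds in $K\rtimes_\chi A$, where $K$ is a field and $A$ is a free abelian group of finite rank acting through a homomorphism $\chi:A\to K^\times$. The \emph{characteristic} of $G$ is that of $K$. Let $\Lambda(G)$ be the group of automorphisms of the derived subgroup $G'$ induced by conjugation, and let $R(G)\subset\operatorname{End}(G')$ be the ring it generates. This ring is a domain. In characteristic zero, the \emph{defect} of $G$ is
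$$\delta(G)=\operatorname{rank}\Lambda(G)-\operatorname{trdeg}_\Q R(G)\ \ge\ 0.$$
Let $Y_s$ be the free abelian group on $y_1,\dots,y_s$. For $\lambda\in\C^\times$ put
$$W_s(\lambda)=\Q(\lambda)[Y_s]\rtimes(\langle a\rangle\times Y_s),$$
where $a$ and $y_j$ multiply the group algebra by $\lambda$ and $y_j$. Setting every $y_j$ equal to $1$ defines a homomorphism $\varepsilon:W_s(\lambda)\to\Q(\lambda)\rtimes\langle a\rangle$.

\begin{Atheorem}[Subsection \ref{SubSingle}]\label{ThA}
Let $\lambda\in\C\setminus\{0,1\}$ and let $G$ be a finitely generated group.
\begin{itemize}
\item[$(i)$] Let $\lambda$ be a root of unity of order $m$. Then $G$ is a limit of $\Gl$ if and only if $G$ is affine of characteristic zero, $\Lambda(G)$ has order $m$, and $R(G)$ is a quotient of the $R(G)$-module $G'$.
\item[$(ii)$] Let $\lambda$ be algebraic and not a root of unity. Then $G$ is a limit of $\Gl$ if and only if it is isomorphic to a subgroup $H$ of some $W_s(\lambda)$ such that $\varepsilon(H)=\Gl$ and the image of $H$ in $\langle a\rangle\times Y_s$ is either $\langle a\rangle$ or non-cyclic.
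\item[$(iii)$] Let $\lambda$ be transcendental, so that $\Gl=\Z\wr\Z$. There are $n$ and $r$ such that the set of $n$-tuples in $\Z\wr\Z^r$ which generate a limit of $\Gl$ is not recursively enumerable.
\end{itemize}
\end{Atheorem}

By $(ii)$, the limits of $\Gl$ in $\mathcal M_n$ are obtained by deforming its generating $n$-tuples with Laurent parameters. By $(iii)$, no effective list of this kind exists for $\Z\wr\Z$. Next we let $\lambda$ vary. An algebraic number is \emph{reciprocal} if it is conjugate to its inverse.

\begin{Atheorem}[Subsection \ref{SubClosure}]\label{ThB}
Let $G$ be a finitely generated non-abelian group.
\begin{itemize}
\item[$(i)$] $G$ is a limit of $\Cu$ if and only if $G$ is affine and $G'$ is either infinite or a minimal normal subgroup. For $p$ prime, $G$ is a limit of $\Cu_p$ if and only if, in addition, it has characteristic $p$.
\item[$(ii)$] $G$ is a limit of subgroups of groups in $\Cu_0$ if and only if $G$ is affine of characteristic zero and
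$$\delta(G)=0,\qquad\text{or}\qquad\delta(G)=1\text{ and }G\text{ has trivial centre}.$$
The subgroups can then be taken of finite index. If moreover $R(G)$ is a quotient of $G'$, then $G$ is a limit of $\Cu_0$ itself.
\item[$(iii)$] For $G$ as in $(ii)$, the numbers $\lambda$ can be taken to be roots of unity if and only if $\delta(G)=0$. They can be taken reciprocal if and only if inversion on $\Lambda(G)$ extends to an automorphism of $R(G)$.
\end{itemize}
\end{Atheorem}

The bound $\delta(G)\le1$ comes from the proof by Bombieri and Zannier of a conjecture of Schinzel. A two-generated affine group has $G'\simeq R(G)$, so for two generators $(ii)$ describes the limits of $\Cu_0$. From three generators on, subgroups cannot be left out of $(ii)$ (Remark \ref{RemClass}).

We now drop the assumption that the rings are domains. Let $M$ be the free metabelian group of rank two. Its derived subgroup is a free module of rank one over $L=\Z[x^{\pm1},y^{\pm1}]$, so each ideal $\aid\subset L$ defines a quotient $M(\aid)=M/\aid$; see \cite{Guy}. A monomial $x^ky^l$ is \emph{primitive} if $\gcd(k,l)=1$. A prime $\pid\subset L$ is \emph{cyclotomic} if it is the kernel of evaluation at a pair of complex roots of unity. In that case $L_\pid$ is a regular local ring of dimension two, and we call an ideal $I\subset L_\pid$ \emph{contracted} if $(\pid^jI:\pid^j)=I$ for all $j\ge1$. This notion is due to Zariski and can be tested by counting generators (Remark \ref{RemContr}). A prime number $p$ is a \emph{Wieferich prime} if $2^{p-1}\equiv1 \pmod{p^2}$.

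\begin{Atheorem}[Section \ref{SecZero}]\label{ThC}
\leavevmode
\begin{itemize}
\item[$(i)$] A two-generated group is a limit of $\E$ if and only if it belongs to $\E$ or is isomorphic to $M(\aid)$, where:
\begin{itemize}
\item[$(1)$] $\aid L_\pid$ is contracted for every cyclotomic prime $\pid$ associated with $L/\aid$;
\item[$(2)$] there is a primitive monomial $q$ such that $q-1$ lies in all these primes and $(q-1)(L/\aid)$ meets the largest finite submodule of $L/\aid$ trivially.
\end{itemize}
\item[$(ii)$] Let $\Z^4$ act on the ring
$$S=\Z[\tfrac12][x^{\pm1},y^{\pm1},w^{\pm1}]\big/\big((x+y-1)^2,(w-1)^2\big)$$
through multiplication by $2,x,y,w$. The five-generated group $S\rtimes\Z^4$ is a limit of $\E$ if and only if there are infinitely many Wieferich primes.
\end{itemize}
\end{Atheorem}

We do not classify the limits of $\E$ on three or more generators. By $(ii)$, an explicit answer for five generators would decide whether there are infinitely many Wieferich primes, which to our knowledge is open.

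Our last result extends \cite[Theorem D]{Guy} to all ranks. The cases where $\lambda$ is transcendental, or an integer with $|\lambda|>1$, are those treated in \cite{Cha97} and \cite{Rom22}.

\begin{Atheorem}[Section \ref{SecUniv}]\label{ThD}
Let $\lambda\in\C\setminus\{0,1\}$. A finitely generated group $G$ has the same universal theory as $\Gl$ if and only if it is affine of characteristic zero and:
\begin{itemize}
\item if $\lambda$ is a root of unity of order $m$, then $\Lambda(G)$ has order $m$;
\item otherwise, $G$ has trivial centre and, for some $s\ge0$,
$$(R(G),\Lambda(G))\simeq(\Zl[Y_s],\langle\lambda\rangle\times Y_s).$$
\end{itemize}
\end{Atheorem}

Section \ref{SecBack} fixes notation and states the results we import. Section \ref{SecLimits} translates convergence of groups into a question about points on one-parameter subgroups of tori, and proves Theorems \ref{ThA} and \ref{ThB}. Sections \ref{SecZero} and \ref{SecUniv} prove Theorems \ref{ThC} and \ref{ThD}.

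\section{Notations and background}\label{SecBack}

\subsection{Limits and discriminating sequences}\label{SubDisc}
A sequence of homomorphisms $\pi_i:G\to G_i$ is \emph{discriminating} if each $g\ne1$ lies in only finitely many of the kernels. Limits of metabelian groups are metabelian, and finitely generated metabelian groups are finitely presented in their variety \cite{Hal54}. So a finitely generated group $G$ is a limit of a class $\mathcal X$ of metabelian groups if and only if it has a discriminating sequence of epimorphisms onto members of $\mathcal X$. Equivalently, for each finite $F\subset G\setminus\{1\}$, some epimorphism onto a member of $\mathcal X$ kills no element of $F$. Omitting surjectivity gives the limits of subgroups of members of $\mathcal X$.

Let $k$ be a field, let $\lambda\in k\setminus\{0,1\}$, and let $H\le k\rtimes_\lambda\Z$ project onto $\Z$. Then $I=H\cap k$ is a $\Zl$-module, $H\simeq I\rtimes_\lambda\Z$ and $H'=(\lambda-1)I\simeq I$. Hence
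\begin{equation}\label{EqCyclic}
H\simeq\Gl\quad\text{if $H'$ is a non-zero cyclic $\Zl$-module.}
\end{equation}

\subsection{Affine groups}
Let $G\le K\rtimes_\chi A$ be affine. We always shrink $A$ so that $G$ projects onto it. We write $A$ multiplicatively, write elements of $G$ as pairs $(b,q)$, and identify the \emph{translation} $(b,1)$ with $b$. Throughout Section \ref{SecLimits},
$$\pid=\ker(\Z[A]\to K),\qquad R=\Z[A]/\pid\subset K,$$
and $B\subset K$ is the $R$-module spanned by the first coordinates of a finite generating set of $G$. Thus $G\le B\rtimes A$. The subgroup $G'$ is a non-zero finitely generated $R$-submodule of $K$, on which $(b,q)$ acts by $\chi(q)$. Therefore $R(G)=R$, $\Lambda(G)=\chi(A)\neq1$, and $G'$ is finite if and only if $R$ is.

\begin{lemma}\label{LemCentre}
An affine group has trivial centre if and only if its embedding can be chosen with $\chi$ injective.
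\end{lemma}

\begin{proof}
A central element $(b,q)$ acts trivially on $G'$, so $\chi(q)=1$. It commutes with an element on which $\chi\ne1$, so $b=0$. Hence the centre is trivial if $\chi$ is injective. Conversely, let the centre be trivial. The map $G\to K\rtimes\chi(A)$ has central kernel, so it is injective. If $(b,q)\in G$ and $\chi(q)$ had finite order $m>1$, then $(b,q)^m=(0,q^m)$ would be central and non-trivial. So $\chi(A)$ is free abelian and can replace $A$.
\end{proof}

\subsection{Rings, heights and tori}
Finitely generated commutative rings are residually finite Jacobson rings, and their maximal ideals have finite residue fields. For a finite field $k$, we write $\mathbf W(k)$ for its ring of Witt vectors and $[\xi]$ for the Teichm\"uller lift of $\xi\in k$. We write $\Z_p$ for the $p$-adic integers. The absolute logarithmic Weil height $h$ is Galois invariant, satisfies $h(\lambda^k)=|k|h(\lambda)$, and vanishes on $\overline\Q^\times$ only at roots of unity.

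\begin{theorem}[Laurent \cite{Lau84}]\label{ThLaurent}
The torsion points of a closed subvariety $V\subset(\C^\times)^r$ lie in finitely many cosets $\zeta T\subset V$, where $\zeta$ is a torsion point and $T$ is a subtorus.
\end{theorem}

\begin{theorem}[{Bombieri--Zannier \cite[Appendix]{Sch00}, \cite[Theorem 4.1]{BMZ07}}]\label{ThBZ}
Let $P_1,P_2\in\Q[x_1,\dots,x_r]$ be coprime. There is a finite set of non-zero vectors of $\Z^r$ with the following property. If $\lambda\in\C^\times$ is not a root of unity and $P_1,P_2$ vanish at $(\lambda^{k_1},\dots,\lambda^{k_r})$, with $k_j\in\Z$, then $(k_1,\dots,k_r)$ is orthogonal to one of these vectors.
\end{theorem}

We also use the following consequence of Chebotarev's theorem for schemes.

\begin{theorem}[\cite{Ser65}]\label{ThCheb}
Let $R$ be a finitely generated domain of characteristic zero, let $\iota$ be an automorphism of $R$ of finite order, and let $f\in R\setminus\{0\}$. Then some maximal ideal $\mf$ satisfies $f\notin\mf$ and $\iota(\mf)=\mf$.
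\end{theorem}

\section{$n$-generated limits}\label{SecLimits}

\subsection{Convergence of groups and points}

\begin{definition}
Let $G\le K\rtimes_\chi A$ be affine. A \emph{point} is a pair $(\varphi,\lambda)$, where $\varphi:A\to\Z$ is a homomorphism and $\lambda$ is a non-zero element of a field, such that $q\mapsto\lambda^{\varphi(q)}$ induces a ring homomorphism $\theta:R\to\Zl$. The point is \emph{primitive} if $\varphi$ is onto. A sequence of points $(\varphi_i,\lambda_i)$ is \emph{generic} if, for each $q\in A\setminus\{1\}$ and $f\in R\setminus\{0\}$, we have $\varphi_i(q)\ne0$ and $\theta_i(f)\ne0$ for all large $i$.
\end{definition}

If $\varphi(A)=d\Z\ne0$, then $(\varphi/d,\lambda^d)$ is a primitive point with the same $\theta$. Since $R$ is a countable domain, to build a generic sequence it suffices to find, for each $f\ne0$ and each finite $F\subset A\setminus\{1\}$, a point with $\theta(f)\neq0$ and $0\notin\varphi(F)$. If $\chi$ is injective, the condition on $F$ is absorbed by multiplying $f$ by $\prod_{q\in F}(\chi(q)-1)$. Note also that $\chi$ must be injective if there is a generic sequence in which no $\lambda_i$ is a root of unity.

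\begin{lemma}\label{LemToPoints}
Let $G$ be finitely generated and non-abelian, and let $\pi_i:G\to k_i\rtimes_{\lambda_i}\Z$ be a discriminating sequence, where the $k_i$ are fields. Then $G$ is affine, with $K$ an ultraproduct of the $k_i$. Along a subsequence,
$$\pi_i(b,q)=(\beta_i(b),\varphi_i(q)),$$
where $(\varphi_i,\lambda_i)$ is a generic sequence of points and $\beta_i:B\to k_i$ is additive with $\beta_i(fb)=\theta_i(f)\beta_i(b)$ for $f\in R$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter on $\N$. The $\pi_i$ embed $G$ in $K\rtimes{}^*\Z$, where $K$ is the ultraproduct of the $k_i$, and an element $(m_i)$ of the ultrapower ${}^*\Z$ multiplies by $(\lambda_i^{m_i})$. The image $A$ of $G$ in ${}^*\Z$ is free abelian of finite rank. Choosing representative sequences for a basis of $A$, we get homomorphisms $\varphi_i$ such that $(\varphi_i(q))_i$ represents $q$ for all $q\in A$.

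The ideal $\pid$ is finitely generated, so $(\varphi_i,\lambda_i)$ is a point for almost all $i$. Let $g_j=(b_j,q_j)$ be the generators of $G$. The $b_j$ generate the finitely presented $R$-module $B$. So, for almost all $i$, sending $b_j$ to the first coordinate of $\pi_i(g_j)$ defines $\beta_i$. The formula for $\pi_i$ holds on the generators, hence on $G$, for almost all $i$. Each of the countably many conditions $\varphi_i(q)\ne0$ and $\theta_i(f)\neq0$ also holds for almost all $i$. A diagonal extraction ends the proof.
\end{proof}

\begin{lemma}\label{LemToGroups}
Let $G$ be affine, with a generic sequence $(\varphi_i,\lambda_i)$. Assume that $R$ is infinite or $G'\simeq R$.
\begin{itemize}
\item[$(i)$] $G$ is a limit of non-abelian subgroups of the groups $G(\lambda_i)$. If the points are primitive, these subgroups project onto $\Z$.
\item[$(ii)$] Let the points be primitive. If $R$ is a quotient of $G'$, or if every $\Z[\lambda_i^{\pm1}]$ is a field, then $G$ is a limit of the groups $G(\lambda_i)$.
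\end{itemize}
\end{lemma}

\begin{proof}
Let $F\subset G\setminus\{1\}$ be finite and contain an element of $G'$. Choose $q_0$ with $\chi(q_0)\neq1$. Then $F_0=(\chi(q_0)-1)(F\cap K)$ lies in $G'\setminus\{0\}$.

We claim that some $R$-linear map $\ell:G'\to R$ vanishes nowhere on $F_0$, and that $\ell$ can be taken onto if $R$ is a quotient of $G'$. This is clear if $G'\simeq R$, so let $R$ be infinite. A finitely generated torsion-free module embeds in a free one, and so carries a linear form which is non-zero on any prescribed finite set of non-zero elements. This gives the first claim. If $G'=R\oplus N$, take $\ell(f,n)=f+c\,\ell'(n)$, where $\ell'$ is non-zero on the non-zero $N$-components of $F_0$ and $c\in R$ avoids finitely many values.

Extend $\ell$ to a linear form on $K$ over the fraction field of $R$, and multiply it by a non-zero element of $R$ so that $\ell(B)\subset R$. Then $(b,q)\mapsto(\theta_i\ell(b),\varphi_i(q))$ is a homomorphism $G\to G(\lambda_i)$ which, for large $i$, kills no element of $F$. This proves $(i)$. The derived subgroup of the image is $\theta_i\ell(G')$. In case $(ii)$ this is a non-zero principal ideal of $\Z[\lambda_i^{\pm1}]$, and \eqref{EqCyclic} applies.
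\end{proof}

\begin{lemma}\label{LemLift}
Let $A\ne1$ be free abelian of finite rank, let $\theta$ be an epimorphism of $A$ onto a finite cyclic group, and let $F\subset A\setminus\{1\}$ be finite. There are an epimorphism $\varphi:A\to\Z$ and a generator $\mu$ of $\theta(A)$ such that $0\notin\varphi(F)$ and $\theta(q)=\mu^{\varphi(q)}$ for all $q$.
\end{lemma}

\begin{proof}
Fix a generator $\mu_0$. The maps $\varphi_0$ with $\theta(q)=\mu_0^{\varphi_0(q)}$ form a coset of a finite index subgroup of $\operatorname{Hom}(A,\Z)$. Such a coset is not covered by finitely many hyperplanes, so we may choose $\varphi_0\neq0$ with $0\notin\varphi_0(F)$. If $\varphi_0(A)=d\Z$, take $\varphi=\varphi_0/d$ and $\mu=\mu_0^d$.
\end{proof}

\subsection{A criterion based on heights}
The next proof uses Lenstra's gap argument for lacunary polynomials \cite{Len99}.

\begin{proposition}\label{PropGap}
Let $\eta>0$, and let $(\varphi_i,\lambda_i)$ be a generic sequence in which each $\lambda_i\in\C^\times$ is transcendental or has height at least $\eta$. Then $\chi$ is injective and, along a subsequence, one of the following holds:
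\begin{itemize}
\item[$(1)$] $\pid=0$;
\item[$(2)$] $A=\langle x\rangle\times Y$, the integer $k=\varphi_i(x)$ is positive and independent of $i$, and $\pid=(P(x))$, where $P$ is the minimal polynomial over $\Z$ of every $\lambda_i^k$.
\end{itemize}
\end{proposition}

\begin{proof}
No $\lambda_i$ is a root of unity, so $\chi$ is injective. Passing to a subsequence, we may assume that for each $q$ the sequence $(\varphi_i(q))_i$ is eventually constant or tends to $\pm\infty$. The elements of the first kind form a subgroup $A_0$ with torsion-free quotient, so $A=A_0\times Y$. By genericity, $\lim\varphi_i$ embeds $A_0$ in $\Z$.

Let $f=\sum_{y\in Y}f_y\,y\in\pid$, with $f_y\in\Z[A_0]$, and let $C$ be the sum of the absolute values of its coefficients. The substitution $q\mapsto t^{\varphi_i(q)}$ turns $f$ into a Laurent polynomial vanishing at $\lambda_i$. It is a sum of blocks indexed by $y$, and the gaps between the exponents of distinct blocks tend to infinity with $i$. Cut it at one such gap, of length $N$. Up to a power of $t$ it then reads $g_0+g_1$, where the exponents of $g_0$ are at most $0$ and those of $g_1$ are at least $N$.

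If $\lambda_i$ is transcendental, then $g_0=0$. Otherwise, suppose that $\gamma=g_0(\lambda_i)=-g_1(\lambda_i)$ is non-zero. At each place $v$ of $\Q(\lambda_i)$ we have
$$|\gamma|_v\le C_v\min(1,|\lambda_i|_v)^N,$$
where $C_v=C$ if $v$ is archimedean and $C_v=1$ otherwise. The product formula gives $N\eta\le Nh(\lambda_i)\le\log C$, which fails for large $i$. So for large $i$ every block vanishes at $\lambda_i$, and $f_y\in\pid$ by genericity.

Thus $\pid$ is generated by the prime $\pid\cap\Z[A_0]$, which meets $\Z$ trivially. If this prime is non-zero, then $A_0=\langle x\rangle$ and the prime is generated by an irreducible polynomial $P(x)$. This is case $(2)$.
\end{proof}

\subsection{The case of a single element}\label{SubSingle}

\subsubsection*{Roots of unity}

\begin{proof}[Proof of Theorem \ref{ThA}.$i$]
Let $G$ be a limit of $\Gl$. It maps onto $\Gl$, so it is not abelian, and Lemma \ref{LemToPoints} applies with primitive points $(\varphi_i,\lambda)$. There are only finitely many possible maps $\theta_i$. One of them occurs infinitely often, and it is injective by genericity. It is therefore an isomorphism $R\to\Z[\lambda]$ taking $\Lambda(G)$ onto $\langle\lambda\rangle$. The corresponding $\beta_i$ maps $G'$ onto $(\lambda-1)\Z[\lambda]\simeq R$.

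Conversely, the conditions give an isomorphism $\theta:R\to\Z[\lambda]$ taking $\Lambda(G)$ onto $\langle\lambda\rangle$. Lemma \ref{LemLift} yields a generic sequence of primitive points $(\varphi_i,\mu_i)$ with $\mu_i$ of order $m$. Each $\mu_i$ is conjugate to $\lambda$, so $G(\mu_i)\simeq\Gl$. Apply Lemma \ref{LemToGroups}.$ii$.
\end{proof}

\subsubsection*{Algebraic numbers of infinite order}

\begin{proof}[Proof of Theorem \ref{ThA}.$ii$]
\emph{Necessity.} Apply Lemma \ref{LemToPoints} and Proposition \ref{PropGap} to a discriminating sequence of epimorphisms $\pi_i:G\to\Gl$. In case $(1)$ put $Y=A$. In both cases let $q\mapsto\bar q$ be the projection $A\to Y$. If $A$ is cyclic, then $\varphi_i$ takes at most two values. Since $\lambda$ is algebraic, genericity then forces $\pid\neq0$, so that $Y=1$.

Identify $B$ with a submodule of $R^\rho$ containing $fR^\rho$, for some $f\in R\setminus\{0\}$. Fix an index $i$ with $\theta_i(f)\ne0$. There are $\kappa_j\in\Q(\lambda)$ such that
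$$\beta_i(b_1,\dots,b_\rho)=\sum_j\kappa_j\theta_i(b_j)\quad\text{on }B.$$
The homomorphism $q\mapsto a^{\varphi_i(q)}\bar q$ embeds $A$ in $\langle a\rangle\times Y$, and its image is $\langle a\rangle$ if $A$ is cyclic. By the description of $\pid$, the rule $q\mapsto\lambda^{\varphi_i(q)}\bar q$ embeds $R$ in $\Q(\lambda)[Y]$. The augmentation restricts to $\theta_i$ on $R$. Adjoin new free generators $z_1,\dots,z_\rho$ to $Y$, and call the resulting group $Y_s$. The map
$$\ell:B\to\Q(\lambda)[Y_s],\qquad\ell(b_1,\dots,b_\rho)=\sum_j b_j(\kappa_j+z_j-1),$$
is $R$-linear and injective, and its composite with the augmentation is $\beta_i$. So $(b,q)\mapsto(\ell(b),a^{\varphi_i(q)}\bar q)$ embeds $G$ in $W_s(\lambda)$, and its composite with $\varepsilon$ is the epimorphism $\pi_i$.

\emph{Sufficiency.} Let $\Oo=\Zl$, and let $A$ be the image of $H$ in $\langle a\rangle\times Y_s$. Put $\chi(a^ky)=\lambda^ky$ for $y\in Y_s$; this map is injective. For $v\in\Z^s$, define $\varepsilon_v:W_s(\lambda)\to\Q(\lambda)\rtimes\langle a\rangle$ by $y_l\mapsto\lambda^{v_l}$ in the algebra and $y_l\mapsto a^{v_l}$ in the acting group. On $A$ it induces $\varphi+\psi_v$, where $\varphi:A\to\Z$ is the epimorphism induced by $\varepsilon$ and $\psi_v$ is linear in $v$.

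Let $F\subset H\setminus\{1\}$ be finite. Let $f$ be the product of all non-zero elements among the $b$ and $\chi(q)-1$, for $(b,q)\in F$. Choose $v$ such that $f_v(u)=f(u^{v_1},\dots,u^{v_s})$ is a non-zero Laurent polynomial, and such that $\psi_v$ is zero or linearly independent of $\varphi$. This is possible. Indeed, if $A=\langle a\rangle$, every $\psi_v$ is zero. If $A$ is non-cyclic, the $v$ with $\psi_v\in\Q\varphi$ lie in a proper subspace, because $\varphi$ and the $\psi_v$ separate the elements of $A$. For all but finitely many $j\in\Z$ we have $f_v(\lambda^j)\ne0$, and then $\varepsilon_{jv}$ kills no element of $F$. It remains to find infinitely many $j$ with $\varepsilon_{jv}(H)\simeq\Gl$.

First, $\varphi+j\psi_v$ is onto for all multiples $j$ of some $j_0\neq0$. This is clear if $\psi_v=0$. Otherwise pick $q_1,q_2\in A$ with $\varphi(q_1)=1$, $\varphi(q_2)=0$ and $j_0=\psi_v(q_2)\ne0$. The values $1+j\psi_v(q_1)$ and $jj_0$ at $q_1$ and $q_2$ are coprime when $j_0$ divides $j$.

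Let $N\subset\Q(\lambda)[u^{\pm1}]$ be the $\Oo[u^{\pm1}]$-module spanned by the image of $H'$ under $y_l\mapsto u^{v_l}$. It is finitely generated. If $j_0$ divides $j$, then $\varepsilon_{jv}(H)'$ is an $\Oo$-module, so it equals the set $N(\lambda^j)$ of values of $N$ at $u=\lambda^j$. In particular $N(1)=(\lambda-1)\Oo$. Let $g$ generate the ideal of $\Q(\lambda)[u^{\pm1}]$ spanned by $N$. Then $g(1)\ne0$, and there is an integer $c\ge1$ such that $N_1=g^{-1}N$ satisfies
$$c\,\Oo[u^{\pm1}]\subset N_1\subset c^{-1}\Oo[u^{\pm1}].$$
The ring $\Oo/c^2\Oo$ is finite. So, after replacing $j_0$ by a multiple, $\lambda^j\equiv1\pmod{c^2\Oo}$ whenever $j_0$ divides $j$. For such $j$, the values of an element of $N_1$ at $\lambda^j$ and at $1$ agree modulo $c\Oo$. Both $N_1(\lambda^j)$ and $N_1(1)$ contain $c\Oo$, so they are equal. Therefore
$$\varepsilon_{jv}(H)'=g(\lambda^j)g(1)^{-1}(\lambda-1)\Oo.$$
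This cyclic module is non-zero for all but finitely many multiples $j$ of $j_0$, and \eqref{EqCyclic} ends the proof.
\end{proof}

\subsubsection*{Transcendental numbers}
We read Diophantine equations off Taylor expansions at $t=1$. Dong \cite{Don24} used such expansions to show that systems of equations in $\Z\wr\Z$ are undecidable. A homomorphism $\varphi:A\to\Z$ induces a ring homomorphism $\varphi_*:\Z[A]\to\Z[t^{\pm1}]$.

\begin{lemma}\label{LemWreath}
Let $A\neq1$ be free abelian of finite rank, and let $J\subset\Z[A]$ be an ideal such that $\varphi_*(J)\ne0$ for every epimorphism $\varphi:A\to\Z$. Then $J\rtimes A$ is a limit of $\Z\wr\Z$ if and only if the set of epimorphisms $\varphi$ with $\varphi_*(J)$ principal is not covered by finitely many rational hyperplanes.
\end{lemma}

\begin{proof}
If $\varphi_*(J)$ is principal, then $(\varphi_*,\varphi)$ maps $J\rtimes A$ onto $\varphi_*(J)\rtimes\Z\simeq\Z\wr\Z$. It kills no element of a given finite set of non-trivial elements once $\varphi$ avoids finitely many hyperplanes.

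Conversely, let $\pi:J\rtimes A\to\Z[t^{\pm1}]\rtimes\Z$ be onto. The abelian normal subgroup $\pi(J)$ lies in $\Z[t^{\pm1}]$, so $\pi$ induces an epimorphism $\varphi:A\to\Z$. The subgroup $\pi(\ker\varphi)$ of $\Z[t^{\pm1}]$ commutes with $\pi(A)$, so it is trivial. Hence $\pi(J)=\Z[t^{\pm1}]$. Choose $f_0\in J$ with $\pi(f_0)=1\in\Z[t^{\pm1}]$. For $f\in J$ we get $\varphi_*(f)=\pi(ff_0)=\varphi_*(f_0)\pi(f)$, so $\varphi_*(J)$ is principal. As $\pi$ kills $\ker\varphi$, along a discriminating sequence the maps $\varphi$ eventually leave every rational hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}.$iii$]
Let $E_e$ be the $e$-th recursively enumerable subset of $\N$. The set of $e$ for which $E_e$ is infinite is $\Pi^0_2$-complete, hence not recursively enumerable \cite[Chapter IV]{Soa87}. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, there is an integer polynomial $\Omega$ such that, for all $e$,
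$$E_e=\{k\in\Z:\ \Omega(e,k,z)=0\text{ for some }z\in\Z^\nu\}.$$
Let $r=2+3\nu$, and write vectors of $\Z^r$ as $\varphi=(\varphi_0,k,\alpha,\beta,\gamma)$, with $\alpha,\beta,\gamma\in\Z^\nu$. For a large enough $d$, independent of $e$, let $F_e$ be the form of degree $d$ with
$$F_e(1,k,\alpha,\beta,\gamma)=\Omega(e,k,\alpha_1\beta_1+\gamma_1,\dots,\alpha_\nu\beta_\nu+\gamma_\nu).$$
Let $A$ have basis $x_0,\dots,x_{r-1}$, identify $\operatorname{Hom}(A,\Z)$ with $\Z^r$, and let $I\subset\Z[A]$ be the augmentation ideal. Put
$$J_e=\big((x_0-1)+I^2\big)\cdot\big((2F_e(x_0-1,\dots,x_{r-1}-1))+I^{d+1}\big).$$
The subgroup $J_e\rtimes A$ of $\Z\wr\Z^r$ is generated by an $n$-tuple computable from $e$, with $n$ independent of $e$. We show that it is a limit of $\Z\wr\Z$ exactly when $E_e$ is infinite.

Let $\varphi$ be onto and put $T=t-1$. Then $\varphi_*(I)=(T)$ and $\varphi_*(q-1)\equiv\varphi(q)T\pmod{T^2}$. Hence
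$$\varphi_*(J_e)=T^{d+1}\,(\varphi_0,T)\,(2F_e(\varphi),T).$$
In a unique factorization domain, a product of non-zero ideals is principal if and only if each factor is. For $c\in\Z$, the ideal $(c,T)$ is principal if and only if $c\in\{0,\pm1\}$. So $\varphi_*(J_e)$ is principal if and only if $\varphi_0\in\{0,\pm1\}$ and $F_e(\varphi)=0$. By Lemma \ref{LemWreath}, $J_e\rtimes A$ is a limit of $\Z\wr\Z$ if and only if
$$\Sigma_e=\{\varphi\in\Z^r:\ \varphi_0=1,\ F_e(\varphi)=0\}$$
is not covered by finitely many rational hyperplanes.

If $E_e$ is finite, the hyperplanes $k=k_0\varphi_0$ with $k_0\in E_e$ cover $\Sigma_e$. Let $E_e$ be infinite, and take finitely many non-zero linear forms. Choose $k_0\in E_e$ such that none of them is proportional to $k-k_0\varphi_0$, and choose $z$ with $\Omega(e,k_0,z)=0$. All vectors $(1,k_0,\alpha,\beta,\gamma)$ with $\gamma_j=z_j-\alpha_j\beta_j$ lie in $\Sigma_e$. On these vectors each of our forms is a non-zero polynomial in $(\alpha,\beta)$, so one of the vectors avoids all the hyperplanes.
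\end{proof}

\begin{remark}
Presentations of finitely generated subgroups of metabelian groups are computable, and the word problem is uniformly solvable in this variety \cite{BCR94}. So no algorithm lists metabelian presentations of exactly the limits of $\Z\wr\Z$ in $\mathcal M_n$.
\end{remark}

\subsection{The closure of $\Cu_p$}\label{SubClosure}

\begin{proof}[Proof of Theorem \ref{ThB}.$i$]
A non-abelian limit $G$ of $\Cu$ is affine by Lemma \ref{LemToPoints}, and has characteristic $p$ if it is a limit of $\Cu_p$. Suppose that $G'$ is finite. Some epimorphism $G\to\Gl$ is then injective on $G'$. So $(\lambda-1)\Zl$ is finite and non-zero, and $\Zl$ is a finite field. Thus $\Gl'$ is a minimal normal subgroup, and so is $G'$.

Conversely, let $G$ satisfy the conditions. Then either $R$ is infinite, or $R$ is a finite field and $G'\simeq R$. Given $f\in R\setminus\{0\}$, choose a maximal ideal $\mf$ with $f\notin\mf$. The image of $A$ in $(R/\mf)^\times$ is finite and cyclic. So Lemma \ref{LemLift} provides a generic sequence of primitive points whose $\lambda_i$ lie in residue fields of $R$. Apply Lemma \ref{LemToGroups}.$ii$. If $R$ has characteristic $p>0$, so do its residue fields.
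\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}.$ii$ and $iii$]
Let $\iota$ be the involution of $\Z[A]$ which inverts $A$. We use a basis $x_1,\dots,x_r$ of $A$.

\emph{Necessity.} By Lemma \ref{LemToPoints}, $G$ is affine of characteristic zero and has a generic sequence with $\lambda_i\in\C^\times$. The zero set $V\subset(\C^\times)^r$ of $\pid$ has dimension $\operatorname{trdeg}_\Q R$ and contains $z_i=(\lambda_i^{\varphi_i(x_1)},\dots,\lambda_i^{\varphi_i(x_r)})$.

Suppose that infinitely many $\lambda_i$ are roots of unity. By Theorem \ref{ThLaurent}, infinitely many $z_i$ lie in one torsion coset $\zeta T\subset V$. The monomials equal to $1$ on $\zeta T$ form a subgroup of $A$ of rank $r-\dim T$. By genericity this subgroup lies in $\ker\chi$. So $\operatorname{rank}\Lambda(G)\le\dim T\le\dim V$, that is, $\delta(G)=0$.

Otherwise we may assume that no $\lambda_i$ is a root of unity. Then $\chi$ is injective, $G$ has trivial centre, and $\delta(G)$ is the codimension of $V$. If $\delta(G)\ge2$, then $\pid$ contains two coprime polynomials. By Theorem \ref{ThBZ}, each $\varphi_i$ then vanishes at some element of a fixed finite subset of $A\setminus\{1\}$. This contradicts genericity, so $\delta(G)\le1$.

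If the $\lambda_i$ are reciprocal, then $f\in\Z[A]$ vanishes at $z_i$ if and only if $\iota(f)$ does. By genericity $\iota(\pid)=\pid$, so $\iota$ induces an automorphism of $R$.

\emph{Sufficiency.} We construct generic sequences of primitive points with algebraic $\lambda_i$ of the required kind. Lemma \ref{LemToGroups} then gives all the claims, since non-zero ideals of $\Z[\lambda_i^{\pm1}]$ have finite index. Fix $f\in R\setminus\{0\}$.

Let $\delta(G)=0$. Then $\Lambda(G)=\langle\zeta\rangle\times Y_s$, where $\zeta$ is a root of unity and $y_1,\dots,y_s$ are algebraically independent. So $R=\Z[\zeta][Y_s]$. Specialize the $y_j$ to roots of unity at which $f$ does not vanish, and apply Lemma \ref{LemLift}. The resulting numbers $\lambda$ are roots of unity, and in particular reciprocal.

Let $\delta(G)=1$, with trivial centre. By Lemma \ref{LemCentre} we may assume that $\chi$ is injective. Then $\pid$ has height one, so $\pid=(P)$ for an irreducible non-constant polynomial $P$ divisible by no $x_j$. We may assume that $P$ involves $x_1$, so that $P_1=x_1\partial P/\partial x_1$ is non-zero in $R$. Choose a maximal ideal $\mf\subset R$ with $fP_1\notin\mf$, and let $p$ be the characteristic of $k=R/\mf$. Let $\bar\lambda$ generate the image of $A$ in $k^\times$. Its order is prime to $p$, so there are integers $k_j$ with
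$$x_j\equiv\bar\lambda^{k_j}\pmod\mf,\qquad(k_1,\dots,k_r)\equiv(1,0,\dots,0)\pmod p.$$
Put $g(t)=P(t^{k_1},\dots,t^{k_r})$. Since $tg'(t)\equiv P_1(t^{k_1},\dots,t^{k_r})\pmod p$, the element $\bar\lambda$ is a simple root of $g$ modulo $p$. By Hensel's lemma it lifts to a unique root $\lambda\in\mathbf W(k)$. This $\lambda$ is algebraic, and we view it in $\C$. Setting $\varphi(x_j)=k_j$ defines a point $(\varphi,\lambda)$. We have $\theta(f)\ne0$, because $\theta(f)$ reduces to $f$ modulo $\mf$.

If $\iota(\pid)=\pid$, Theorem \ref{ThCheb} lets us choose $\mf$ with $\iota(\mf)=\mf$. Then $\iota$ induces an automorphism of $k$ inverting $\bar\lambda$, which lifts to an automorphism $\sigma$ of $\mathbf W(k)$. As $\iota(P)\in(P)$, we have $g(\lambda^{-1})=0$. So $\sigma(\lambda^{-1})$ is a root of $g$ lifting $\bar\lambda$, and it equals $\lambda$. Thus $\lambda$ is reciprocal. Finally, making the point primitive replaces $\lambda$ by a power, which preserves this property.
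\end{proof}

\begin{remark}\label{RemClass}
Let $\lambda=3+\sqrt{10}$, and let $I=(2,\sqrt{10})$, a non-principal ideal of $\Zl=\Z[\sqrt{10}]$. The group $I\rtimes_\lambda\Z$ has index two in $\Gl$ and needs three generators. Its proper quotients are finite-by-cyclic, so it has no non-abelian quotient in $\Cu_0$. It is therefore not a limit of $\Cu_0$. We do not determine, in general, which groups of Theorem \ref{ThB}.$ii$ are limits of $\Cu_0$ itself.
\end{remark}

\subsection{Tame subsets}

\begin{theorem}\label{ThTame}
Let $X\subset\C^\times$ be non-empty, and assume that its algebraic elements have height at least $\eta>0$. A finitely generated non-abelian group $G$ is a limit of subgroups of the groups $\Gl$, $\lambda\in X$, if and only if $G$ is affine with trivial centre and
$$(R(G),\Lambda(G))\simeq(\Z[\lambda^{\pm k}][Y_s],\langle\lambda^k\rangle\times Y_s)$$
for some $\lambda\in X$ and $k,s\ge0$. It is then a limit of subgroups of this single $\Gl$.
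\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{LemToPoints} and Proposition \ref{PropGap}, whose case $(1)$ corresponds to $k=0$. Conversely, by Lemma \ref{LemCentre} we may take $A=\langle\lambda^k\rangle\times Y_s$. Let $f\in R\setminus\{0\}$. As $\lambda$ has infinite order, there are integers $l_j$ with $f(\lambda^{l_1},\dots,\lambda^{l_s})\neq0$. Put $\varphi(\lambda^k)=k$ and $\varphi(y_j)=l_j$. Such points $(\varphi,\lambda)$ yield a generic sequence, and Lemma \ref{LemToGroups}.$i$ applies.
\end{proof}

\begin{remark}
In \cite[Theorem C]{Guy}, a hypothesis on the algebraic units of $X$ alone is said to imply that $X$ is tame, meaning that every two-generated limit of the $\Gl$, $\lambda\in X$, is $\Z\wr\Z$ or a limit of one of them. This hypothesis is too weak. Let $X=\{\lambda_n:n\ge2\}$, where $\lambda_n^n+\lambda_n+3=0$. All conjugates of $\lambda_n$ have modulus greater than $1$, so $X$ contains no unit and the $\lambda_n$ are distinct. Put $\varphi_n(x)=n$ and $\varphi_n(y)=1$. The points $(\varphi_n,\lambda_n)$ form a generic sequence for the affine group $M((x+y+3))$, whose ring is $\Z[y^{\pm1},(y+3)^{-1}]$. By Lemma \ref{LemToGroups}.$ii$ this group is a limit of the $G(\lambda_n)$. It has defect $1$, and its group $\Lambda$ has no algebraic element other than $1$. So it is not $\Z\wr\Z$, and by Theorem \ref{ThTame} it is a limit of no single $G(\lambda_n)$.
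\end{remark}

\section{Rings with zero divisors}\label{SecZero}

\subsection{Two lemmas on rings}

\begin{lemma}\label{LemReg}
Let $D$ be a finitely generated module over a Noetherian ring $T$, and let $d\in D$ have prime annihilator $\qid$. There is $s\in T\setminus\qid$ such that $d\notin rD$ whenever the image of $r\in T$ in $(T/\qid)[1/s]$ is neither zero nor a unit.
\end{lemma}

\begin{proof}
Choose $s\notin\qid$ lying in every associated prime of $D/Td$ which is not contained in $\qid$. Then each $r\notin\qid$ acts injectively on $(D/Td)[1/s]$. If $d=rd_1$, it follows that $d_1=r'd$ in $D[1/s]$ for some $r'\in T[1/s]$. Hence $rr'=1$ in $(T/\qid)[1/s]$.
\end{proof}

The next lemma is a variant of P\'olya's theorem on prime divisors of recurrent sequences \cite{Pol21}.

\begin{lemma}\label{LemPolya}
Let $T$ be a finitely generated domain, and let $\alpha,u\in T^\times$ with $u$ of infinite order. For some $j\in\Z$, the element $\alpha u^j-1$ is neither zero nor a unit.
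\end{lemma}

\begin{proof}
Suppose not. At most one $j$ gives zero. So after multiplying $\alpha$ by a power of $u$, we may assume that $\alpha u^j-1$ is a unit for all $j\ge0$.

Some homomorphism from $T$ to a global field keeps $u$ of infinite order. In characteristic $p$, apply the Nullstellensatz over $\F_p(u)$. In characteristic zero, take any $\overline\Q$-point of $T$ if $u$ is algebraic. If $u$ is transcendental, Chevalley's theorem gives a $\overline\Q$-point at which $u$ is an integer greater than $1$.

The image of $T$ consists of $\Sigma$-integers for a finite set $\Sigma$ of places containing the archimedean ones, and $|u|_v>1$ for some $v\in\Sigma$. By compactness there are $j_n\to\infty$ such that $u^{j_n}\to1$ at every $v\in\Sigma$ with $|u|_v=1$. Then $|\alpha u^{j_n}-1|_v$ tends to $\infty$, to $|\alpha-1|_v\ne0$ or to $1$, according as $|u|_v$ is greater than, equal to or less than $1$. This contradicts the product formula for the $\Sigma$-units $\alpha u^{j_n}-1$.
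\end{proof}

\subsection{Two generators}
Fix an ideal $\aid\subset L$. We topologize the set of primitive monomials $x^ky^l$ by taking the congruence classes of $(k,l)$ as basic open sets. For $f\in L\setminus\aid$, put
$$U(f)=\{q\text{ primitive}:\ f\notin\aid+(q-1)\}.$$
This set is open. Indeed, if $q\in U(f)$, then $f$ survives in a finite quotient ring of $L/(\aid+(q-1))$. If $x^N=y^N=1$ in that ring, every monomial congruent to $q$ modulo $N$ maps to $1$ in it.

\begin{lemma}\label{LemFIP}
$M(\aid)$ is a limit of $\E$ if and only if every finite intersection of the sets $U(f)$, $f\notin\aid$, is non-empty.
\end{lemma}

\begin{proof}
The kernel of an epimorphism $M(\aid)\to\Z$ is generated by $M(\aid)'=L/\aid$ and a lift of a primitive monomial $q$. Its derived subgroup is $(q-1)(L/\aid)$. So the groups $M(\aid+(q-1))$ belong to $\E$, and every epimorphism from $M(\aid)$ onto a member of $\E$ factors through one of them. Now use Subsection \ref{SubDisc}.
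\end{proof}

\begin{proposition}\label{PropDense}
Let $f\in L$ be such that $\pid=(\aid:f)$ is prime.
\begin{itemize}
\item[$(i)$] If $\pid$ is neither maximal nor cyclotomic, then $U(f)$ is dense.
\item[$(ii)$] If $\pid$ is cyclotomic and $\aid L_\pid$ is contracted, then the closure of $U(f)$ contains every primitive monomial $q$ with $q-1\in\pid$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a primitive $q$, with $q-1\in\pid$ in case $(ii)$, and fix $N\ge1$. After a change of basis, $q=y$. We are still free to replace $x$ by $xy$. It suffices to find a multiple $j$ of $N$ with $x^jy\in U(f)$.

$(i)$: The group of monomials has infinite image in $L/\pid$, since otherwise $\pid$ would be maximal or cyclotomic. So we may assume that $x$ has infinite order modulo $\pid$. Let $s$ be given by Lemma \ref{LemReg} for the class of $f$ in $L/\aid$. Lemma \ref{LemPolya}, applied in $(L/\pid)[1/s]$ to $\alpha=y$ and $u=x^N$, gives the result.

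$(ii)$: Let $m$ be the order of $x$ modulo $\pid$. The elements $X=x^m-1$ and $X'=(xy)^m-1$ generate $\pid L_\pid$. Suppose that $X^if\in\pid^i\aid L_\pid$ and $X'^{\,i'}f\in\pid^{i'}\aid L_\pid$ for some $i,i'$. Then $\pid^{i+i'}f\subset\pid^{i+i'}\aid L_\pid$, so $f\in\aid L_\pid$ by contractedness. This contradicts $(\aid:f)=\pid$. So we may assume that
\begin{equation}\label{EqChart}
X^if\notin\pid^i\aid L_\pid\quad\text{for all }i\ge0.
\end{equation}
Let $w=(y-1)/X$, $L_1=L[w]$ and $D=L_1/\aid L_1$, and let $d\in D$ be the class of $f$. If $cd=0$ for a non-zero integer $c$, then clearing denominators gives $cX^if\in\pid^i\aid$ for some $i$, against \eqref{EqChart}. So $L_1d\otimes\Q\ne0$. Hence some $d_1\in L_1d$ has a prime annihilator $\qid$ with $\qid\cap\Z=0$. Note that $X\in\qid$. Let $s$ be given by Lemma \ref{LemReg} for $d_1$, and let $T=(L_1/\qid)[1/s]$.

The ring $T$ maps onto $\F_p$ for some prime $p\nmid N$: map it to a number field and reduce at a suitable prime of degree one. Choose $j\in N\Z$ with the same image as $w$ in $\F_p$, and with $j\ne w$ in $T$. The element
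$$r=w-\frac{x^{mj}-1}{x^m-1}\in L_1$$
has image $w-j$ in $T$, which is neither zero nor a unit. So $d_1\notin rD$, and therefore $d\notin rD$. Since $Xr=y-x^{mj}$, we conclude that $x^{-mj}y\in U(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}.$i$]
A two-generated limit $G$ of $\E$ is metabelian and maps onto $\Z$. If $G/G'$ has rank one, all epimorphisms $G\to\Z$ have the same kernel. Its image in every quotient belonging to $\E$ is abelian, so it is abelian and $G\in\E$. Otherwise $G/G'\simeq\Z^2$ and $G\simeq M(\aid)$ for some $\aid$. This dichotomy is already in \cite{Guy}. It remains to compare $(1)$ and $(2)$ with the condition of Lemma \ref{LemFIP}.

\emph{Necessity of $(1)$.} Let $\pid$ be cyclotomic, with $x^m\equiv y^m\equiv1$ modulo $\pid$. The ideal $\nf=(x^m-1,y^m-1)$ generates $\pid L_\pid$. If $\aid L_\pid$ is not contracted, clearing denominators gives $f\in L\setminus\aid$ and $j\geq1$ with $\nf^jf\subset\nf^j\aid$. For every primitive $q$, the image of $\nf$ in $L/(q-1)\simeq\Z[t^{\pm1}]$ is the principal ideal $(t^m-1)$. Cancelling $(t^m-1)^j$, we get $f\in\aid+(q-1)$. Thus $U(f)$ is empty.

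\emph{Necessity of $(2)$.} For each cyclotomic prime $\pid$ associated with $L/\aid$, choose $f_\pid$ with $(\aid:f_\pid)=\pid$, and let $m_\pid$ be the order of the group of monomials modulo $\pid$. Then $m_\pid f_\pid\notin\aid$. If $q-1\notin\pid$, then $q-1$ divides $m_\pid$ in $L/\pid$, so $q\notin U(m_\pid f_\pid)$. Intersect the sets $U(m_\pid f_\pid)$ with the sets $U(f)$, where $f$ runs over representatives of the non-zero elements of the largest finite submodule of $L/\aid$. Any $q$ in this finite intersection satisfies $(2)$.

\emph{Sufficiency.} The set $U_0$ of monomials $q$ satisfying $(2)$ is non-empty. It is open, being defined by congruences and by finitely many sets $U(f)$. It suffices to show that each open set $U(f)\cap U_0$ is dense in $U_0$. Replacing $f$ by a multiple only shrinks $U(f)$, so we may assume that $\pid=(\aid:f)$ is prime. If $\pid$ is maximal, then $f$ generates a finite submodule of $L/\aid$, and $U_0\subset U(f)$. In the other cases, apply Proposition \ref{PropDense}.
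\end{proof}

\begin{remark}\label{RemContr}
Let $\pid$ be a cyclotomic prime associated with $L/\aid$. Write $\aid L_\pid=g\bid$, with $\bid$ primary to the maximal ideal, and let $o$ be the largest integer with $\bid\subset\pid^oL_\pid$. Then $\aid L_\pid$ is contracted if and only if $\bid$ is, and this holds if and only if $\bid$ needs $o+1$ generators; see \cite[Chapter 14]{SH06}. For example, $M(\aid)$ is a limit of $\E$ if $\aid$ is principal or a power of $(x-1,y-1)$. It is not a limit for $\aid=((x-1)^2,(y-1)^2)$, which fails $(1)$, nor for $\aid=(x+1,y-1)\cap(x-1,y+1)$, which fails $(2)$.
\end{remark}

\subsection{Five generators}
It is known that $\Z[2^{1/k}]$ is integrally closed exactly when no Wieferich prime divides $k$; see \cite{Con}. We need a version which is uniform in $k$. For an odd prime $p$, let $e_p$ be the $p$-adic valuation of $2^{p-1}-1$.

\begin{lemma}\label{LemCond}
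Let $p$ be an odd prime and $k\ge1$. Let $\widetilde\Oo$ be the normalization of $\Oo=\Z_p[t]/(t^k-2)$. Then $p^{e_p-1}\widetilde\Oo\subset\Oo$.
\end{lemma}

\begin{proof}
Write $k=p^ik'$ with $p\nmid k'$, and put $j=\min(i,e_p-1)$. Then $2=\beta^{p^j}$, where $\beta\in\Z_p^\times$ and $\beta^{p-1}-1$ has valuation $e_p-j$. We have
$$\Oo=\Oo_1[t]/(t^{k/p^j}-\beta z),\qquad\Oo_1=\Z_p[z]/(z^{p^j}-1).$$
The normalization $\widetilde\Oo_1$ of the group ring $\Oo_1$ is a product of rings $\Z_p[\zeta]$ with $\zeta^{p^j}=1$, and $p^j\widetilde\Oo_1\subset\Oo_1$. Since $\Oo$ is free over $\Oo_1$, it suffices to show that each ring $\Z_p[\zeta][t]/(t^{k/p^j}-\beta\zeta)$ is normal.

If $j=i$, this ring is \'etale over $\Z_p[\zeta]$. Otherwise $j=e_p-1$. As $p$ is odd, we then have $\beta\zeta=\omega(1+\varpi)$, where $\omega^{p-1}=1$ and $\varpi$ is a uniformizer of $\Z_p[\zeta]$. The element $\tau=t^{k'}/\omega-1$ is a root of the Eisenstein polynomial $(1+\tau)^{p^{i-j}}-1-\varpi$, so it generates a discrete valuation ring. Our ring is obtained from this one by adjoining a $k'$-th root of a unit, which is an \'etale extension.
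\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}.$ii$]
Put $A=\Z^4$, $\Gamma=S\rtimes A$, $u=x+y-1$ and $v=w-1$. The ring $S$ is free with basis $1,u,v,uv$ over $\Z[\frac12,x^{\pm1},(1-x)^{-1}]$. So every non-zero element of $S$ has a multiple of the form $g(x)uv$ with $g\in\Z[x]\setminus\{0\}$.

Assume that there are infinitely many Wieferich primes, and let $F\subset\Gamma\setminus\{1\}$ be finite. Choose $g\neq0$ such that $g(x)uv$ is a multiple of every element of $F\cap S$. Choose a Wieferich prime $p$ modulo which $g$ is non-zero. The polynomial $\Theta(X)=(X^p+(1-X)^p-1)/p$ has linear coefficient $-1$, so it is also non-zero modulo $p$. Pick $\xi\in\overline{\F}_p\setminus\{0,1\}$ with $g(\xi)\Theta(\xi^{1/p})\ne0$, and let $k=\F_p(\xi)$. If $\tilde\xi\in\mathbf W(k)$ lifts $\xi^{1/p}$, then
$$[\xi]+[1-\xi]-1\equiv\tilde\xi^{\,p}+(1-\tilde\xi)^p-1=p\,\Theta(\tilde\xi)\pmod{p^2}.$$
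Therefore $x\mapsto[\xi]$, $y\mapsto[1-\xi]$, $w\mapsto1+v$ defines a ring homomorphism
$$\theta:S\longrightarrow S_1=\mathbf W(k)[v]/(p^2,v^2),$$
and $\theta(g(x)uv)$ is a unit times $pv\neq0$. So $\theta$ kills no element of $F\cap S$. As $p$ is a Wieferich prime, $2\equiv[2]\pmod{p^2}$. Hence the image of $A$ in $S_1^\times$ lies in $[k^\times]\times\langle1+v\rangle$. This group is cyclic, because $1+v$ has order $p^2$. Lemma \ref{LemLift} gives $\varphi$ and $\mu$ such that $(\theta,\varphi):\Gamma\to S_1\rtimes_\mu\Z$ is a homomorphism killing no element of $F$. Its image belongs to $\E$, so $\Gamma$ is a limit of $\E$.

Assume now that there are finitely many Wieferich primes, and put $c=\prod_{p>2}p^{e_p-1}$. We show that every epimorphism $\pi$ from $\Gamma$ onto a member of $\E$ kills the non-zero element $c\,uv$. Let $\varphi:\Gamma\to\Z$ be an epimorphism whose kernel has abelian image under $\pi$. Since $S=2S$, we have $\varphi(S)=0$. So $\pi$ kills the ideal $I\subset S$ generated by the $q-1$ with $q\in A\cap\ker\varphi$.

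The ring $S/I$ is a quotient of $\Oo=\Z[t^{\pm1}]/(t^k-2)$ for some $k\ge0$. If $k=0$, this is the zero ring. Otherwise $\Oo=\Z[\frac12,2^{1/k}]$, and its normalization satisfies $c\,\widetilde\Oo\subset\Oo$ by Lemma \ref{LemCond}. Let $u_1,v_1\in\Oo$ lift the classes of $u,v$. In the Dedekind domain $\widetilde\Oo$, comparing valuations shows that $u_1v_1\in(u_1^2,v_1^2)$. Hence $c\,u_1v_1\in u_1^2\Oo+v_1^2\Oo$. Since $u^2=v^2=0$, we get $c\,uv\in I$.
\end{proof}

\section{Universal theory}\label{SecUniv}

A finitely generated group satisfies the universal theory of $\Gl$ if and only if it is a limit of subgroups of $\Gl$ \cite[Propositions 5.2 and 5.3]{CG05}. The existential sentence used below is taken from \cite[Section 4]{Guy}.

\begin{proof}[Proof of Theorem \ref{ThD}]
Let $G$ satisfy the conditions. An element of $G$ acting on $G'$ as $\lambda$, together with a non-trivial element of $G'$, generates a copy of $\Gl$. Moreover $G$ is a limit of subgroups of $\Gl$. If $\lambda$ is a root of unity, this follows from Lemmas \ref{LemLift} and \ref{LemToGroups}.$i$, as in the proof of Theorem \ref{ThA}.$i$. Otherwise it follows from Theorem \ref{ThTame}. So the two universal theories coincide.

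Conversely, let $G$ have the same universal theory as $\Gl$. It is a non-abelian limit of subgroups of $\Gl$, hence affine of characteristic zero by Lemma \ref{LemToPoints}. If $\lambda$ is transcendental, Theorem \ref{ThTame} shows that $G$ has trivial centre and that $R(G)$ is the group ring of the non-trivial free abelian group $\Lambda(G)$. This is the required condition.

Let $\lambda$ be algebraic, with minimal polynomial $P=\sum_jp_jt^j$ over $\Z$. An affine group $H$ satisfies the sentence
$$\exists g_1\,\exists g_2\,\exists z\ \Big([g_1,g_2]\ne1\ \wedge\ \prod_jz^j[g_1,g_2]^{p_j}z^{-j}=1\Big)$$
if and only if $P$ has a root in $\Lambda(H)$. The sentence holds in $\Gl$, so $P$ has a root in $\Lambda(G)$.

If $\lambda$ has finite order $m$, the generic sequence of Lemma \ref{LemToPoints} shows that $\Lambda(G)$ has exponent dividing $m$. So $\Lambda(G)$ is cyclic, and since it contains a root of $P$, its order is $m$. Otherwise, Theorem \ref{ThTame} shows that $G$ has trivial centre and describes $(R(G),\Lambda(G))$ in terms of an integer $k\ge0$. The algebraic elements of $\Lambda(G)$ are the powers of $\lambda^k$, so $\lambda$ is conjugate to some $\lambda^{kj}$. Comparing heights gives $|kj|=1$, and so $k=1$.
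\end{proof}

\begin{thebibliography}{Rom22}

\bibitem[BE15]{BE15} L.~Bartholdi and A.~Erschler, \emph{Ordering the space of finitely generated groups}, Ann. Inst. Fourier \textbf{65} (2015), 2091--2144.

\bibitem[BCR94]{BCR94} G.~Baumslag, F.~B.~Cannonito and D.~J.~S.~Robinson, \emph{The algorithmic theory of finitely generated metabelian groups}, Trans. Amer. Math. Soc. \textbf{344} (1994), 629--648.

\bibitem[BMZ07]{BMZ07} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007), no.~19, rnm057.

\bibitem[CG05]{CG05} C.~Champetier and V.~Guirardel, \emph{Limit groups as limits of free groups}, Israel J. Math. \textbf{146} (2005), 1--75.

\bibitem[Cha97]{Cha97} O.~Chapuis, \emph{$\forall$-free metabelian groups}, J. Symbolic Logic \textbf{62} (1997), 159--174.

\bibitem[Con]{Con} K.~Conrad, \emph{The ring of integers in a radical extension}, expository note.

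\bibitem[Don24]{Don24} R.~Dong, \emph{Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups}, arXiv:2406.08480.

\bibitem[Guy10]{Guy} L.~Guyot, \emph{Limits of metabelian groups}, arXiv:1007.1356.

\bibitem[Hal54]{Hal54} P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[Lau84]{Lau84} M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[Len99]{Len99} H.~W.~Lenstra, Jr., \emph{Finding small degree factors of lacunary polynomials}, in Number theory in progress, Vol.~1, de Gruyter, 1999, 267--276.

\bibitem[Mat93]{Mat93} Yu.~V.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[P\'ol21]{Pol21} G.~P\'olya, \emph{Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen}, J. Reine Angew. Math. \textbf{151} (1921), 1--31.

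\bibitem[Rom20]{Rom20} N.~S.~Romanovskii, \emph{On the universal theories of generalized rigid metabelian groups}, Siberian Math. J. \textbf{61} (2020), 878--883.

\bibitem[Rom22]{Rom22} N.~S.~Romanovskii, \emph{Groups universally equivalent to the solvable Baumslag--Solitar group}, Siberian Math. J. \textbf{63} (2022), 163--166.

\bibitem[Sch00]{Sch00} A.~Schinzel, \emph{Polynomials with special regard to reducibility}, with an appendix by U.~Zannier, Cambridge University Press, 2000.

\bibitem[Ser65]{Ser65} J.-P.~Serre, \emph{Zeta and $L$ functions}, in Arithmetical algebraic geometry, Harper \& Row, 1965, 82--92.

\bibitem[Soa87]{Soa87} R.~I.~Soare, \emph{Recursively enumerable sets and degrees}, Springer, 1987.

\bibitem[SH06]{SH06} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
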